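# On the mean anomaly at epoch of nearly circular orbits in post-Newtonian gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The secular rates of the mean anomaly $\mathcal M$, the mean anomaly at epoch $\eta$, the mean longitude $l$ and the mean longitude at epoch $\epsilon$ have been proposed as probes of gravity, with formulas intended for any orbit. We determine them under the joint action of the Schwarzschild, Lense–Thirring and zonal fields, from finite eccentricity down to zero, with error bounds valid for unlimited time. The usual rates of $l$ and $\epsilon$ remain valid. Those of $\mathcal M$ and $\eta$ are valid when the free eccentricity exceeds an explicit threshold. Below it, $\eta$ drifts at the rate $-Wn$ to leading order, where $n$ is the mean motion and $W$ is a mean winding number obtained in closed form. For a primary symmetric about its equator, $W$ is positive everywhere below the threshold. It varies continuously across a band of eccentricities and equals 1 or 3 beneath that band. When $W=3$, the Lense–Thirring rate of $\eta$, which vanishes in the usual theory, is $12GS\cos I/(c^2a^3)$. The nominal eccentricities of LARES, LARES 2 and PSR J1909−3744 lie below the threshold, while those of LAGEOS and LAGEOS II lie above it.

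**Keywords:** General relativity and gravitation; Celestial mechanics; Satellite orbits; Osculating elements

## 1. Introduction

Tests of post-Newtonian (pN) gravity with orbiting bodies mostly rely on the argument of pericentre $\omega$ and the node $\Omega$. Iorio [1] argued that $\mathcal M$, $\eta$, $l$ and $\epsilon$ can be added to them. He computed their rates for the 1pN Schwarzschild field, the Lense–Thirring field and the oblateness $J_2$, placing no restriction on the eccentricity $e$. He later asked why $\eta$ is not used in practice [2], and obtained the corresponding orbital periods in closed form [3]. Lara [4] treated the mean rate of $\mathcal M$ under $J_2$ by Picard iteration.

The rates of [1] come from evaluating the Gauss equations on a fixed ellipse. They have finite limits as $e\to0$, which suggests that they cover nearly circular orbits. However, the Gauss equation for $\eta$ contains $1/e$, and the ellipse cannot be held fixed when $e$ is as small as the perturbation. Some of the best test bodies are in just this situation.

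Two instances of the difficulty are known. The osculating pericentre of a circular equatorial orbit around an oblate planet turns with the satellite [5]. The same happens for a circular pN binary [6–9]. For inclined orbits, satellite theory supplies the short-period terms and the frozen eccentricity [10–12], and it avoids the singularity by changing variables. To our knowledge, the long-time rates of the osculating $\mathcal M$ and $\eta$ themselves have not been determined for such orbits.

We determine them here. The result contains the formulas of [1] and the co-rotating pericentre as special cases. It locates the boundaries of both and gives the rate in between, which is in general a non-integer multiple of the mean motion. Two ideas are borrowed. Averaging a winding number over a slow phase goes back to Bohl and Weyl's work on Lagrange's mean motion problem [13, 14]. The use of invariant curves to confine orbits around an oblate planet goes back to Kyner [15].

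Section 2 sets up the problem, and Section 3 states and proves the main result. Section 4 evaluates it for the individual accelerations, and Section 5 applies it to the LAGEOS and LARES satellites. Section 6 summarizes. A stability lemma is proved in the Appendix. All numbers quoted for our results are evaluations of closed formulas; no numerical integration is used.

## 2. The mean anomaly and the mean longitude

### 2.1 Definitions

Let $n_0$ be the osculating mean motion at the epoch $t_0$. As in [1],

$$
\mathcal M=\eta+n_0(t-t_0)+\Phi,\qquad \Phi=\int_{t_0}^t(n_{\rm osc}-n_0)\,dt',\qquad l=\Omega+\omega+\mathcal M,\qquad \epsilon=\Omega+\omega+\eta. \tag{1}
$$

All angles are followed continuously in time. The shifts of $\mathcal M$ and $l$ from their Keplerian trends are $\Delta\eta+\Phi$ and $\Delta\epsilon+\Phi$.

With $f$ the true anomaly, we also use

$$
u=\omega+f,\qquad z=e\,\mathrm e^{i\omega},\qquad \chi=\omega+\eta,\qquad \beta=\sqrt{1-e^2}.
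$$

Adding the Gauss equations for $\omega$ and $\eta$ gives, with osculating values throughout,

$$
\dot\chi=-\frac{2rA_R}{na^2}+\frac{\beta}{na(1+\beta)}\left[-A_R\,e\cos f+A_T\Big(1+\frac rp\Big)e\sin f\right]-\dot\Omega\cos I. \tag{2}
$$

Here $A_R$ and $A_T$ are the radial and transverse perturbing accelerations, and $p=a\beta^2$. Since $e\,\mathrm e^{if}=\bar z\,\mathrm e^{iu}$, Equation (2) is analytic at $z=0$. The whole singularity of $\eta=\chi-\arg z$ therefore lies in $\arg z$.

We take the primary's equator as reference plane. Since $\mathcal M$, $\eta$ and $\Phi$ do not depend on that choice, the results for them hold for any orientation of the spin $\boldsymbol S$.

### 2.2 The accelerations and their first-order rates

The motion follows from the Lagrangian $v^2/2+\mu/r+\mathcal L_1+\mathcal L_2$, where

$$
\mathcal L_1=-\frac{\mu R^2J_2}{r^3}\mathcal P_2(\xi)+\frac1{c^2}\left\{\frac{1-3\zeta}{8}v^4+\frac{\mu}{2r}\Big[(3+\zeta)v^2+\zeta v_r^2-\frac\mu r\Big]\right\}-\frac{2G\,\boldsymbol S\cdot(\boldsymbol r\times\boldsymbol v)}{c^2r^3}. \tag{3}
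$$

Here $R$ is the equatorial radius, $J_2\ge0$, $\xi=\hat{\boldsymbol S}\cdot\hat{\boldsymbol r}$, and $\zeta$ is the symmetric mass ratio. To first order, $\mathcal L_1$ yields the three gravitational accelerations of [1], in harmonic coordinates.

The energy $E$ and the axial angular momentum $H$ are conserved. From now on, $a$, $I$ and $n$ denote the constants defined by

$$
E=-\frac{\mu}{2a},\qquad H=\sqrt{\mu a}\,\cos I,\qquad n=\sqrt{\mu/a^3}.
$$

A Keplerian orbit with these integrals and eccentricity $e$ has inclination $I_e$, where $\cos I_e=\cos I/\beta$.

The strengths of the three perturbations are

$$
j=J_2\frac{R^2}{a^2},\qquad g=\frac{\mu}{c^2a},\qquad \sigma=\frac{GS}{c^2na^3}. \tag{4}
$$

Each is taken to be a fixed multiple, possibly zero, of one small parameter $\delta$.

The remainder $\mathcal L_2$ is $\delta^2$ times an analytic function of $(\boldsymbol r,\boldsymbol v,\delta)$. It is stationary and axisymmetric. It contains the zonals of degree $\ell\ge3$, with $J_\ell/\delta^2$ fixed. It may also contain any other term that is symmetric about the equator.

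At first order, $a$, $e$ and the inclination have no net change per revolution. The angles have the standard rates [1, 10]

$$
\dot\omega_{\rm cl}=n\lambda(e),\qquad \lambda(e)=\frac{3j(5\cos^2I_e-1)}{4\beta^4}+\frac{3g}{\beta^2}-\frac{6\sigma\cos I_e}{\beta^3}, \tag{5}
$$

$$
\frac{\dot\eta_{\rm cl}}n=\frac{3j(3\cos^2I_e-1)}{4\beta^3}+g\,\frac{-15+6\beta+(9-7\beta)\zeta}{\beta},\qquad
\frac{\dot\Omega_{\rm cl}}n=-\frac{3j\cos I_e}{2\beta^4}+\frac{2\sigma}{\beta^3}. \tag{6}
$$

We put $\dot\chi_{\rm cl}=\dot\omega_{\rm cl}+\dot\eta_{\rm cl}$ and $\dot\epsilon_{\rm cl}=\dot\chi_{\rm cl}+\dot\Omega_{\rm cl}$.

The rate of $\Phi$, left as a quadrature in [1], follows from the energy integral. One has $E=-\mu/(2a_{\rm osc})+n^2a^2q+O(\delta^2)$, where $n^2a^2q=\boldsymbol v\cdot\partial_{\boldsymbol v}\mathcal L_1-\mathcal L_1$. Hence

$$
n_{\rm osc}=n\,[1+3q+O(\delta^2)]. \tag{7}
$$

Let $X=a/r$, and use $v^2=n^2a^2(2X-1)$ and $v_r^2=v^2-n^2a^2\beta^2X^2$. Then, up to an additive constant,

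$$
q=jX^3\mathcal P_2(\xi)+g\left[-\Big(3-\frac{7\zeta}2\Big)X+\Big(5-\frac{5\zeta}2\Big)X^2-\frac\zeta2\beta^2X^3\right].
$$

The Keplerian averages of $X$, $X^2$ and $X^3$ are $1$, $\beta^{-1}$ and $\beta^{-3}$. Thus

$$
\dot\Phi_{\rm cl}=3n\,[\langle q\rangle-q(t_0)],\qquad
\langle q\rangle=\frac{j(1-3\cos^2I_e)}{4\beta^3}+g\left[\frac{5-3\zeta}{\beta}-3+\frac{7\zeta}2\right]. \tag{8}
$$

Together with Equation (6), this is equivalent to the anomalistic periods of [3].

### 2.3 The forced and the free eccentricity

On a circular orbit, $\mathcal L_1$ gives

$$
A_R=-n^2a\,(\alpha+9b\cos2u),\qquad A_T=-6n^2a\,b\sin2u,
$$

where

$$
\alpha=\tfrac34j(3\cos^2I-1)-(3-\zeta)g-2\sigma\cos I,\qquad b=\tfrac14j\sin^2I. \tag{9}
$$

At $z=0$, the Gauss equations for $e$ and $\omega$ combine into

$$
\frac{dz}{du}=\frac{(2A_T-iA_R)\,\mathrm e^{iu}}{n^2a}. \tag{10}
$$

The solution with zero mean is the familiar short-period term

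$$
\gamma(u)=\mathrm e^{iu}(\alpha+5b\cos2u+2ib\sin2u)=\alpha\,\mathrm e^{iu}+\tfrac32b\,\mathrm e^{-iu}+\tfrac72b\,\mathrm e^{3iu}. \tag{11}
$$

The odd zonals add the frozen eccentricity [12], rederived in the Appendix:

$$
z_F=\frac{i}{\lambda(0)}\sum_{\ell\ {\rm odd}}(\ell-1)J_\ell\Big(\frac Ra\Big)^{\ell}\frac1{2\pi}\int_0^{2\pi}\mathcal P_\ell(\sin I\sin u)\sin u\,du. \tag{12}
$$

With $J_2$ and $J_3$ alone, $z_F=-iJ_3R\sin I/(2J_2a)$.

We define the *forced curve* $\Gamma$, the free part $w$, and the *free eccentricity* $e_f$ by

$$
\Gamma(u)=z_F+\gamma(u),\qquad w=z-\Gamma(u),\qquad e_f=|w(t_0)|. \tag{13}
$$

The curve $\Gamma/\delta$ does not depend on $\delta$. Finally, let

$$
e_-=\min_u|\Gamma|,\qquad e_+=\max_u|\Gamma|,\qquad
W(e_f)=\frac1{2\pi}\int_{|\Gamma(u)|>e_f}d\arg\Gamma(u), \tag{14}
$$

with the integral taken over one period. For $e_f>e_+$, $W$ vanishes. For $e_f<e_-$, it equals the integer winding number $W_0$ of $\Gamma$ about the origin.

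## 3. The secular rates of $\eta$, $\epsilon$ and $\Phi$ down to zero eccentricity

### 3.1 The main result

We assume that $0<I<\pi$, that $\lambda(0)\ne0$, and that

$$
\left.\frac{d\lambda}{d(e^2)}\right|_{e=0}=\tfrac34j(15\cos^2I-2)+3g-12\sigma\cos I\ne0. \tag{15}
$$

For pure oblateness, the last two conditions exclude only $\cos^2I=1/5$ and $\cos^2I=2/15$.

Fix $e_1<\sin I$, independent of $\delta$, such that $a(1-e_1)>R$ and neither $\lambda$ nor $d\lambda/d(e^2)$ vanishes on $[0,e_1]$. Write $\tau=t-t_0$, and evaluate the rates labelled "cl" at $e=e_f$.

**Theorem.** *There is a constant $K$ such that, for all sufficiently small $\delta$, every orbit with $e_f\le e_1$ satisfies, for all $\tau\ge0$,*

$$
\Phi=\dot\Phi_{\rm cl}\,\tau+O(\delta+\delta^2n\tau),\qquad \Delta\epsilon=\dot\epsilon_{\rm cl}\,\tau+O(\delta+\delta^2n\tau). \tag{16}
$$

*Suppose also that $z$ never vanishes, so that $\eta$ is defined. Then the following hold for all $\tau\ge0$.*

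*(a) If $e_f\ge e_++K\delta^2$, then*

$$
\Delta\eta=\dot\eta_{\rm cl}\,\tau+O(1+\delta^2n\tau). \tag{17}
$$

*(b) If $e_f\le e_--K\delta^2$, then $\omega-W_0u$ and $\mathcal M-(1-W_0)u$ stay bounded, and*

$$
\Delta\eta=\big[-W_0\,(n_0+\dot\Phi_{\rm cl})+(1-W_0)\,\dot\chi_{\rm cl}\big]\tau+O(1+\delta^2n\tau). \tag{18}
$$

*(c) For the remaining values of $e_f$, provided that $e_-<e_+$ and that $e_f/\delta$ is bounded away from zero,*

$$
\Delta\eta=-W(e_f)\,n\tau+O(\delta^{-1}+\delta^{1/8}n\tau). \tag{19}
$$

*If $e_f/\delta$ is fixed and is not a critical value of $|\Gamma|/\delta$, then $\delta^{1/8}$ may be replaced by $\delta$.*

The implied constants do not depend on $\delta$, on $\tau$ or on the initial phases. The set $z=0$ has codimension two, so the orbits that meet it have measure zero. In all three cases, the mean rate of $\mathcal M$ is $(1-W)n$ to leading order.

The proof uses the following lemma, established in the Appendix.

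**Lemma.** *Under the same assumptions,*

$$
|w|=e_f+O(\delta e_f+\delta^2) \tag{20}
$$

*at all times. If $e_f\ge K\delta^2$, then for any $u_1<u_2$ along the orbit,*

$$
\arg w(u_2)-\arg w(u_1)=\lambda(e_f)(u_2-u_1)+O\!\left(\delta+\delta^2/e_f+\delta^2(u_2-u_1)\right). \tag{21}
$$

### 3.2 The shift $\Phi$ and the mean longitude at epoch

The rates $\dot\Phi$, $\dot\chi$ and $\dot\Omega$ are $O(\delta)$. They are analytic in $z$, including at $z=0$, by Equations (7) and (2) and the Gauss equation for the node.

During one revolution, $z$ changes by $O(\delta)$. Up to $O(\delta^2)$, the increments of the three quantities are therefore their first-order shifts, which depend on $z$ only through $|z|$. By Equation (20), $|z|=e_f+O(\delta)$ at all times, so $|z|$ may be replaced by $e_f$. Each revolution lasts $(2\pi/n)[1+O(\delta)]$.

Summing over revolutions gives Equation (16), and the same estimate for $\chi$. Moreover, $u-\omega-\mathcal M=f-\mathcal M$ is bounded, so Equation (1) gives

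$$
\Delta u=(n_0+\dot\Phi_{\rm cl}+\dot\chi_{\rm cl})\,\tau+O(1+\delta^2n\tau). \tag{22}
$$

It remains to follow $\omega=\arg(\Gamma+w)$.

### 3.3 The mean anomaly at epoch outside the band

In case (a), Equation (20) gives $|w|>e_+\ge|\Gamma|$ at all times if $K$ is large enough. Then $z/w$ stays in the right half-plane, so $\omega-\arg w$ is bounded. Equations (21) and (22) give

$$
\Delta\omega=\dot\omega_{\rm cl}\tau+O(1+\delta^2n\tau).
$$

Subtracting this from $\Delta\chi$ proves Equation (17).

In case (b), Equation (20) gives $|w|<|\Gamma|$ at all times. Then $\omega-\arg\Gamma$ is bounded, and hence so is $\omega-W_0u$. The statement about $\mathcal M$ follows because $u-\omega-\mathcal M$ is bounded. Equation (18) follows from $\eta=\chi-\omega$ and Equation (22).

### 3.4 The mean anomaly at epoch inside the band

In case (c), both $w$ and $\Gamma$ are $O(\delta)$. In one revolution, $z$ traces a displaced copy of $\Gamma$, and the displacement turns slowly. We count the turns of these copies about the origin.

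*Step 1: $\omega$ changes by a bounded amount in every revolution.* The equation of motion (A1) and its first two derivatives give

$$
z^{(k)}(u)=\gamma^{(k)}(u)+O(\delta^2),\qquad k=1,2,3.
$$

The harmonics in Equation (11) have distinct nonzero orders, and they are not all absent because $e_-<e_+$. By the Vandermonde determinant, $\gamma'$, $\gamma''$ and $\gamma'''$ have no common zero.

A period can therefore be covered by a fixed finite number of intervals, on each of which $\mathrm{Re}(\mathrm e^{-i\psi}z^{(k)})\neq0$ for some constant $\psi$ and some $k\le3$. By Rolle's theorem, $\mathrm{Re}(\mathrm e^{-i\psi}z)$ has at most three zeros on such an interval. Between zeros, $z$ stays in a half-plane. Thus $\arg z$ changes by at most $4\pi$ on each interval.

*Step 2: in most revolutions, the change is a winding number.* Choose a maximum or minimum point $u_*$ of $|\Gamma|$ with

$$
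\big||\Gamma(u_*)|-e_f\big|\ge(e_+-e_-)/2.
$$

Start each revolution at $u_*$ modulo $2\pi$, and group the revolutions in blocks of $\lfloor1/|\lambda(e_f)|\rfloor$. By the Lemma, during the $k$-th revolution of a block,

$$
\big|z(u)-\Gamma(u)-e_f\mathrm e^{i\varphi_k}\big|\le C\delta^2,\qquad \varphi_k=\varphi_0+2\pi k\lambda(e_f), \tag{23}
$$

where $\varphi_0$ depends on the block and $C$ does not.

Let $N(\varphi)$ be the winding number of $\Gamma+e_f\mathrm e^{i\varphi}$ about the origin. Multiplying this function by $\mathrm e^{iu}$ gives a polynomial of degree at most four in $\mathrm e^{iu}$, so $-1\le N\le3$.

Call $\varphi$ *exceptional* if $|\Gamma(u)+e_f\mathrm e^{i\varphi}|\le2C\delta^2$ for some $u$. If $\varphi_k$ is not exceptional, the ratio $z/(\Gamma+e_f\mathrm e^{i\varphi_k})$ stays within $1/2$ of unity. At both ends of the revolution it is $1+O(\delta)$, by the choice of $u_*$. In that revolution, therefore, $\omega$ advances by

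$$
2\pi N(\varphi_k)+O(\delta).
$$

*Step 3: exceptional revolutions are rare.* An exceptional $\varphi$ requires a value of $u$ with $\big||\Gamma(u)|-e_f\big|\le2C\delta^2$.

The function $|\Gamma/\delta|^2$ is a nonconstant trigonometric polynomial of degree at most four. At every point, one of its first eight derivatives is nonzero. Those values of $u$ thus form at most eight intervals, each of length $O(\delta^{1/8})$. The length is $O(\delta)$ if $e_f/\delta$ is a fixed non-critical value.

Since $|\Gamma'|=O(\delta)$ and $e_f/\delta$ is bounded below, the exceptional angles are covered by at most eight arcs whose lengths obey the same bounds. On each complementary arc, $N$ is constant.

The $\varphi_k$ of one block go once around the circle with spacing of order $\delta$. By Steps 1 and 2, the mean advance of $\omega$ per revolution over a block is

$$
\int_0^{2\pi}N(\varphi)\,d\varphi+O(\delta^{1/8}),
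$$

with $O(\delta)$ in the non-critical case. By Step 1, incomplete blocks contribute $O(\delta^{-1})$ in total.

*Step 4: the mean winding number is $W$.* By the residue theorem,

$$
\frac1{2\pi}\int_0^{2\pi}\frac{d\varphi}{\Gamma+e_f\mathrm e^{i\varphi}}=
\begin{cases}1/\Gamma,&|\Gamma|>e_f,\\[2pt]0,&|\Gamma|<e_f.\end{cases}
$$

The integral of the modulus of this integrand diverges only logarithmically as $|\Gamma|\to e_f$, so it is integrable in $u$. We may therefore exchange the integrations:

$$
\frac1{2\pi}\int_0^{2\pi}N\,d\varphi=\frac1{4\pi^2}\,\mathrm{Im}\iint\frac{\Gamma'(u)\,du\,d\varphi}{\Gamma(u)+e_f\mathrm e^{i\varphi}}=W(e_f).
$$

Finally, $\Delta u=n\tau+O(1+\delta n\tau)$ and $\Delta\chi=O(\delta+\delta n\tau)$. Equation (19) follows, and the Theorem is proved. ∎

### 3.5 An element with the usual rate

By Equation (21), the element

$$
\eta_*=\chi-\arg\,[z-\Gamma(u)]
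$$

obeys Equation (17) whenever $K\delta^2\le e_f\le e_1$. The rates of [1] can thus be kept well below the threshold, provided that the osculating $\eta$ is replaced by this proper element.

## 4. The winding number for the pN and Newtonian accelerations

### 4.1 The closed form

First let $z_F=0$, as for a primary symmetric about its equator, and let $b>0$. Replacing $u$ by $u+\pi/2$ reverses the sign of $\alpha$ and rotates the curve rigidly. We may therefore use $|\alpha|$ in place of $\alpha$. With $x=\cos2u$,

$$
|\gamma|^2=21b^2x^2+10|\alpha|bx+\alpha^2+4b^2.
$$

The extrema on $[-1,1]$ give

$$
e_+=|\alpha|+5b,\qquad
e_-=\begin{cases}2\sqrt{b^2-\alpha^2/21},&|\alpha|\le21b/5,\\[2pt] \big||\alpha|-5b\big|,&|\alpha|\ge21b/5.\end{cases} \tag{24}
$$

In one period, the second factor of Equation (11) runs twice around an ellipse. This ellipse encloses the origin exactly when $|\alpha|<5b$. Hence

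$$
W_0=3\quad\text{if }|\alpha|<5b,\qquad W_0=1\quad\text{if }|\alpha|>5b. \tag{25}
$$

For $e_-<e_f<e_+$, the roots of $|\gamma|=e_f$ are

$$
x_\pm=\frac{-5|\alpha|\pm\sqrt{21e_f^2+4\alpha^2-84b^2}}{21b}.
$$

By symmetry, the integral in Equation (14) is four times its part over $0\le u\le\pi/2$. There the second factor of Equation (11) lies in the upper half-plane. The value of $\arg\gamma$ at a root is thus

$$
\Psi(x)=\tfrac12\arccos x+\arccos\frac{|\alpha|+5bx}{e_f}.
$$

The domain of integration always includes $x_+<x\le1$, on which $\arg\gamma$ goes from $0$ to $\Psi(x_+)$. If $x_->-1$, it also includes $-1\le x<x_-$. In that case $|\alpha|<21b/5$, and $\arg\gamma$ goes from $\Psi(x_-)$ to $3\pi/2$. Therefore

$$
W=\begin{cases}\dfrac2\pi\,\Psi(x_+),&x_-\le-1,\\[8pt] 3-\dfrac2\pi\,\big[\Psi(x_-)-\Psi(x_+)\big],&x_->-1.\end{cases} \tag{26}
$$

Since $\Psi(x_+)>0$ and $\Psi(x_-)\le3\pi/2$, we have $W>0$ throughout the band. With Equation (25), this shows that **the threshold $e_+$ is sharp**. For any fixed ratio $e_f/e_+<1$, the true drift of $\eta$ exceeds the first-order prediction by a factor of order $1/\delta$. The only exception not covered is $e_f=0$ with $|\alpha|=5b$.

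If $z_F\ne0$, then $|\Gamma|^2$ is a quartic in $\sin u$, because $z_F$ is imaginary. Equation (14) is again a finite sum of differences of $\arg\Gamma$, taken at the roots of $|\Gamma|=e_f$.

When $\alpha\le0$, the largest value of $|\gamma|$ is attained on the imaginary axis, at $u=\pm\pi/2$. In that case

$$
e_+=|z_F|+|\alpha|+5b. \tag{27}
$$

At those points $\mathrm{Im}(\gamma'/\gamma)=(\alpha-9b)/(\alpha-5b)>0$. So $W>0$ just below $e_+$ here as well.

### 4.2 The 1pN gravitoelectric acceleration

For $j=\sigma=0$ and no odd zonals, $\Gamma$ is a circle. The band collapses to

$$
e_-=e_+=(3-\zeta)\frac{\mu}{c^2a},\qquad W_0=1.
$$

Below this value, $\mathcal M$ is bounded and $\eta$ drifts at the rate $-n$. This extends the circular solution of [6] to a whole range of eccentricities.

PSR J1909−3744 has an orbital period of 1.533 d, masses of 1.492 and 0.209 solar masses, and a timing eccentricity of $1.15\times10^{-7}$ [16]. We identify the latter with $e_f$. The threshold is $1.6\times10^{-6}$, so the system is in case (b). Its osculating $\eta$ drifts at $-n$, whereas Equation (6) predicts $-4.7\times10^{-6}\,n$.

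### 4.3 The quadrupole mass moment $J_2$

For pure oblateness, Equations (24) and (25) give

$$
e_+=J_2\frac{R^2}{a^2}\max\left\{\frac32-\sin^2I,\ \frac72\sin^2I-\frac32\right\},\qquad
W_0=\begin{cases}1,&\sin^2I<3/7,\\ 3,&\sin^2I>3/7.\end{cases} \tag{28}
$$

For $40.9^\circ<I<139.1^\circ$ and $e_f<e_-$, the osculating mean anomaly therefore runs backwards at twice the mean motion.

A polar orbit illustrates the band, which in this case is $j/\sqrt7<e_f<2j$. At $e_f=\sqrt{13}\,j/4$, one finds $x_+=0$ and $x_-<-1$. Thus

$$
W=\frac12+\frac2\pi\arctan\frac23\simeq0.874.
$$

The mean rate of $\eta$ is about $-0.874\,n$, whereas Equation (6) gives $-0.75\,jn$.

### 4.4 The relativistic rates beneath the band

In case (b), $e=O(\delta)$. The pN part of $\dot\Phi_{\rm cl}$ is then $O(\delta^2)$, and the mean rate in Equation (18) becomes

$$
-W_0(n_0+\dot\Phi_{\rm cl})+(1-W_0)\,n\left[\tfrac32j(4\cos^2I-1)-2(3-\zeta)g-6\sigma\cos I\right]. \tag{29}
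$$

At a given $n_0$, the relativistic contributions to the rate of $\eta$ are as follows, in the limit of small eccentricity.

| Regime | Schwarzschild | Lense–Thirring |
|---|---|---|
| Case (a), as in [1] | $-(9-2\zeta)\,ng$ | $0$ |
| Case (b), $W_0=0$ | $-2(3-\zeta)\,ng$ | $-6n\sigma\cos I$ |
| Case (b), $W_0=1$ | $0$ | $0$ |
| Case (b), $W_0=3$ | $+4(3-\zeta)\,ng$ | $+12n\sigma\cos I$ |

The case $W_0=0$ describes frozen orbits whose osculating pericentre librates. The Schwarzschild term can thus disappear or change sign. The vanishing of the Lense–Thirring term found in [1] is not a general property of $\eta$.

## 5. Some consequences for the LAGEOS and LARES satellites

The table compares nominal orbital elements [17, 18] with $e_*=\max|\gamma|$, given by Equation (28). It also lists the $J_3$ part of $|z_F|$. We use $J_2=1.0826\times10^{-3}$, $J_3=-2.53\times10^{-6}$ and $R=6378.1$ km.

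| Satellite | $a$ (km) | $I$ (deg) | $10^4e$ | $10^4e_*$ | $10^4\lvert z_F\rvert$ |
|---|---|---|---|---|---|
| LAGEOS | 12270 | 109.84 | 45 | 4.7 | 5.7 |
| LAGEOS II | 12163 | 52.64 | 135 | 2.6 | 4.9 |
| LARES | 7821 | 69.5 | 8 | 11.3 | 8.9 |
| LARES 2 | 12266 | 70.16 | 2.7 | 4.7 | 5.7 |

We read the nominal $e$ as a value of the mean eccentricity $|z-\gamma|=|z_F+w|$. The conclusions below refer to the stationary axisymmetric model of Section 2.2.

For LAGEOS and LAGEOS II, $e_f\ge e-|z_F|$ is well above $e_*+|z_F|\ge e_+$. Both are in case (a). Within the model, the rates that [1] uses for them are therefore justified for all time.

For LARES and LARES 2, $\alpha<0$, so Equation (27) applies. In case (a), the mean eccentricity could never fall below $e_f-|z_F|\ge e_*$, up to $O(\delta^2)$. The nominal eccentricities of both satellites are smaller than $e_*$, so neither is in case (a). Any extension to them of the linear combinations of [1] must use Equations (18) and (19), or the element $\eta_*$.

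Being in case (a) does not by itself make $\eta$ a good observable. For a given trajectory, $n_{\rm osc}=(2\mu/r-v^2)^{3/2}/\mu$. Its logarithmic derivative with respect to $\mu$ is $3a/r-1$, whose average is 2. An error $\Delta\mu$ thus shifts the inferred rate of $\eta$ by $-2n\,\Delta\mu/\mu$.

The combination of [1] gives $\eta$ the weights $-2.46$ for LAGEOS and $10.95$ for LAGEOS II. An error $\Delta\mu/\mu=10^{-9}$ then produces about $5\times10^4$ mas yr$^{-1}$, against a signal of 118 mas yr$^{-1}$. A practical combination would have to cancel $\mu$ as well.

## 6. Summary and overview

In a stationary axisymmetric field containing the zonal, Schwarzschild and Lense–Thirring terms, the first-order rates of $l$, $\epsilon$ and $\Phi$ hold uniformly down to zero eccentricity, for unlimited time. Those of $\mathcal M$ and $\eta$ hold when the free eccentricity exceeds $e_+$.

Below $e_+$, the leading rate of $\eta$ is $-Wn$, with $W$ given by Equations (14) and (26). Beneath the band $[e_-,e_+]$, the first-order corrections are also determined, and their relativistic parts differ from the usual ones. The new drift is a property of the osculating elements: it cancels between $\omega$ and $\eta$ and does not displace the body along its orbit.

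The result has limits. Inside the band, only the leading term is obtained. Tesseral harmonics, third bodies and non-gravitational forces are not included. Equatorial orbits and the inclinations at which $\lambda(0)=0$ are excluded. Where condition (15) fails, the estimates hold for times up to any fixed power of $1/\delta$, as noted at the end of the Appendix.

## Appendix A. Long-term behaviour of the free eccentricity

We prove the Lemma of Section 3.1. We work on a disc of the $z$-plane slightly larger than $|z|\le e_1$, on which the assumptions of that section still hold.

### A.1 The reduced equation

At fixed $E$ and $H$, the implicit function theorem gives the osculating semimajor axis and inclination as analytic functions of $(z,u,\delta)$. Since $\dot u>0$, the motion reduces to

$$
\frac{dz}{du}=F_1(z,u)+F_2(z,u). \tag{A1}
$$

Both terms are real-analytic and $2\pi$-periodic in $u$. The term $F_1$ is linear in $\delta$, and $F_2=O(\delta^2)$. By Section 2,

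$$
F_1(0,u)=\gamma'(u),\qquad \int_0^{2\pi}F_1(z,u)\,du=2\pi i\lambda(|z|)\,z. \tag{A2}
$$

It follows that

$$
dw/du=O(\delta|w|+\delta^2). \tag{A3}
$$

Let $P$ be the map from one ascending node to the next. It is the return map of a Hamiltonian system with two degrees of freedom, so it preserves area in the canonical pair $(r,p_r)$. This pair is an analytic chart equivalent to $z$. The map $P$ is analytic in $\delta$ and is the identity at $\delta=0$.

We use two standard results.

**Interpolation** [19]. Consider an analytic family of area-preserving maps of a disc which is the identity at $\delta=0$. For each integer $L$, there is an analytic Hamiltonian $h(\cdot\,;\delta)$ whose time-$\delta$ flow differs from the map by $O(\delta^L)$. The estimate holds on compact subsets, together with any fixed number of derivatives.

**Moser's small twist theorem** [20, 21]. There are an integer $k_0$ and a number $d>0$ with the following property. Consider a map of the annulus $0\le y\le1$,

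$$
\theta'=\theta+\theta_0+\kappa y+G_1(\theta,y),\qquad y'=y+G_2(\theta,y),
$$

with $\theta_0$ arbitrary and $0<|\kappa|\le1$. Suppose that every closed curve around the annulus meets its image, and that $\|G_1\|_{C^{k_0}}+\|G_2\|_{C^{k_0}}<d\,|\kappa|$. Then the map has an invariant closed curve around the annulus.

### A.2 The centre of the motion

Apply the interpolation result to $P$, with $L$ large. By Equation (A2), the vector field of $h$ at $\delta=0$ is

$$
V_0(z)=2\pi i\,[\lambda(|z|)/\delta]\,z.
$$

Because $\lambda(0)\ne0$, the full field $V$ has a zero $z_c=O(\delta)$. The difference $V(z_c+s)-V_0(s)$ vanishes at $s=0$ and has derivative $O(\delta)$. Hence

$$
V(z_c+s)=V_0(s)+O(\delta|s|). \tag{A4}
$$

The level curves of $h$ are therefore closed curves around $z_c$. On each of them, $|s|$ is constant up to a factor $1+O(\delta)$.

To locate $z_c$, put $Z=z_c-\gamma(0)$. The solution of Equation (A1) starting from $z_c$ is $Z+\gamma(u)+O(\delta^2)$, and it closes up to $O(\delta^L)$. Integrating Equation (A1) over one period gives

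$$
2\pi i\lambda(0)Z+\int_0^{2\pi}D_zF_1(0,u)\,\gamma(u)\,du+\int_0^{2\pi}F_2(0,u)\,du=O(\delta^3). \tag{A5}
$$

Reflection in the equator sends $(z,u)$ to $(-z,u+\pi)$. Without odd zonals, each $F_i$ thus satisfies $F_i(-z,u+\pi)=-F_i(z,u)$. Consequently, $D_zF_1(0,u)$ has period $\pi$, while $\gamma$ changes sign under $u\to u+\pi$. The first integral in Equation (A5) vanishes. For the same reason, only the odd zonals contribute to the second.

Write $Y(u)=J_\ell(R/a)^\ell\,\mathcal P_\ell(\sin I\sin u)$. A zonal of degree $\ell$ gives $A_R=(\ell+1)n^2aY$ and $A_T=-n^2aY'$. By Equation (10) and an integration by parts, its contribution is

$$
-i(\ell-1)\int_0^{2\pi}Y\mathrm e^{iu}\,du=(\ell-1)\int_0^{2\pi}Y\sin u\,du.
$$

Solving Equation (A5) gives $Z=z_F+O(\delta^2)$, that is,

$$
z_c=\Gamma(0)+O(\delta^2). \tag{A6}
$$

### A.3 Confinement for all time

Introduce action–angle variables $(\mathcal J,\theta)$ for $h$ around $z_c$. At $\delta=0$, the action is $\sqrt{\mu a}\,(1-\beta)$. By Equation (A4), in general

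$$
\mathcal J=\sqrt{\mu a}\,\big(1-\sqrt{1-|s|^2}\big)\,[1+O(\delta)],\qquad s=z-z_c. \tag{A7}
$$

The frequency $\nu(\mathcal J;\delta)$ of the flow of $h$ is analytic, and it reduces to $2\pi\lambda/\delta$ at $\delta=0$. Since $d\lambda/d(e^2)\neq0$, its derivative with respect to $\mathcal J$ is bounded away from zero.

For integers $m\ge1$, consider the annuli $0\le y\le1$, where

$$
y=\delta^{-5}\,|\nu(\mathcal J)-\nu(0)|-m.
$$

On each of them, $P$ has the form required by Moser's theorem, with $\kappa=\pm\delta^6$.

On these annuli, $|s|$ is at least a constant times $\delta^{5/2}$. Passing to $(\theta,y)$ therefore costs only a fixed power of $\delta$ in the $C^{k_0}$ norm. Thus $G_1$ and $G_2$ are $O(\delta^{L-L_0})$ in that norm, with $L_0$ independent of $L$ and $m$. We choose $L>L_0+6$. The intersection property follows from the preservation of area.

Every annulus then contains an invariant curve. Each orbit is trapped between two neighbouring curves, or inside the innermost one. Its action consequently varies by $O(\delta^5)$ over all time.

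Let $s_k=z(2\pi k)-z_c$. Equation (A7) gives, for all $k$,

$$
|s_k|=|s_0|\,[1+O(\delta)]+O(\delta^{5/2}).
$$

By Equations (A3) and (A6), $w(u)=s_k+O(\delta|s_k|+\delta^2)$ throughout the $k$-th revolution. This proves Equation (20).

Now let $e_f\ge K\delta^2$ with $K$ large. Then $|s_k|$ is comparable to $e_f$, and Equation (A4) gives

$$
\arg(s_{k+1}/s_k)=2\pi\lambda(e_f)+O(\delta^2).
$$

Within a revolution, $\arg w$ differs from $\arg s_k$ by $O(\delta+\delta^2/e_f)$. Summing over revolutions proves Equation (21). ∎

If condition (15) fails, $h$ still changes by only $O(\delta^L)$ per revolution. The action then varies by $O(\delta^5)$ over $\delta^{5-L}$ revolutions. The Lemma and the Theorem hold over that span, for any fixed $L$.
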